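\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\def\ZZ{\mathbb Z}
\def\AA{\mathbb A}
\def\RR{\mathbb R}
\def\bG{\mathbf G}
\def\bT{\mathbf T}
\def\bQ{\mathbf Q}
\def\bV{\mathbf V}
\def\bZ{\mathbf Z}
\def\cO{\mathcal O}
\def\cP{\mathcal P}
\def\cE{\mathcal E}
\def\gE{\mathfrak E}
\def\gm{\mathfrak m}
\def\gp{\mathfrak p}
\def\reg{\mathrm{reg}}
\def\ad{\mathrm{ad}}

\title[Homogeneous spaces of maximal rank]{Homogeneous spaces of maximal rank over LG rings}
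\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gille and Lee classified the homogeneous spaces under a reductive group scheme whose
geometric stabilizers are maximal tori. For a quasi-split group, they showed that such a space
has a point over any LG ring with infinite residue fields. We extend the classification
to reductive stabilizers of maximal rank. We prove the existence of a point over every LG ring,
in particular over every semilocal ring, and for all connected stabilizers of maximal rank.
As an application, every torsor under a quasi-split group over an LG ring reduces to a maximal torus.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a semilocal ring, $K$ a quadratic \'etale $R$-algebra and $E$ an \'etale $R$-algebra
of degree $2n$. Is there a unit $b\in E$ such that the hermitian form
$\mathrm{Tr}_{E\otimes K/K}(b\,\bar x y)$ is hyperbolic? This asks for a point on a
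homogeneous space under a quasi-split special unitary group, whose stabilizers are maximal tori.
The classical construction of $b$ starts from a suitable generator of the algebra $E\otimes K$.
If $R$ has a small residue field, there may be no generator at all.

The general question concerns a quasi-split reductive group scheme $G$ and a homogeneous space $X$
whose geometric stabilizers are maximal tori. Over a field, $X$ has a point by a theorem of
Gille and Raghunathan \cite{Gi,Rg}. Over any base, Gille and Lee \cite[Th.~3.7]{GL} proved that
$X$ is one of the oriented embedding functors of \cite{L1}. They also showed that $X$ has a point over
an LG ring \emph{all of whose residue fields are infinite} \cite[Th.~5.6, Cor.~5.8]{GL}.
Their proof realizes a torsor under the Weyl group $W$ as a fiber of $T^{\reg}\to T^{\reg}/W$
and then applies Steinberg's cross section. The first step fails for small residue fields:
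a split torus has no regular element over $\mathbb F_2$. Lang's theorem settles the case of a finite
field, and hence of a henselian local ring with finite residue field. To our knowledge,
the case of an arbitrary local ring with finite residue field was open.

We improve these results in two ways. First, over any base, every homogeneous space with
connected stabilizers of maximal rank is dominated by a canonical oriented embedding functor.
Those with reductive stabilizers are classified by oriented root data together with a positive system
in a subsystem (Theorem \ref{thm_class}). Second, and this is the main point, we remove all conditions
on the residue fields (Theorem \ref{thm_LG} and Corollary \ref{cor_main}):

\begin{quote}
\emph{Over any LG ring, a homogeneous space under a quasi-split reductive group scheme has a point
as soon as its geometric stabilizers are connected and contain a maximal torus.}
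\end{quote}

\noindent
The group must be quasi-split and the stabilizers connected, and the statement fails over general rings
(Remarks \ref{rem_sharp}). Over a field, the passage from tori to larger stabilizers is a short step
from \cite{Gi,Rg}. The difficulty lies in rings with finite residue fields.

We replace regular elements by regular formal loops. Let $\cO$ be a henselian discrete valuation ring
with finite residue field. We show that every maximal torus of an adjoint $\cO$-group has a regular
element over $\cO((z))$ (Lemma \ref{lem_loop}); minuscule coweights and normal bases make this work
in all residue characteristics. Steinberg's section turns such a loop into a loop of $X$, which becomes
constant after ramifying and translating by unipotent elements. This happens only over an \'etale
neighborhood of the points with small residue field. But an \'etale neighborhood acquires a section
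along a suitable principal divisor $y=0$, and the substitution $z=y$ produces a point of $X$
over the original ring (Proposition \ref{prop_special}).

Several ingredients are borrowed. We use Steinberg's section in the form extended to Vinberg's
enhanced group by Bouthier \cite{Bt}; see \cite{W} for diagram automorphisms, \cite{L2} for general bases,
and \cite{P} for the link with equivariant maps $T\dashrightarrow G/T$. Approximating unipotent elements
along a divisor is a standard device in work on the Grothendieck--Serre conjecture, for example \cite{FP}.
The reduction of type $A_{2n}$ to type $A_{2n+1}$ is due to Gille and Lee.

At the end we extend to LG rings Steinberg's theorem that torsors under a quasi-split group
come from maximal tori (Corollary \ref{cor_torsor}).

\medskip
\noindent{\bf Notation.} We follow \cite{SGA3} and \cite{GL}. Homogeneous spaces are homogeneous for the
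fppf topology, and stabilizers are scheme-theoretic. We write $\kappa(\gp)$ for the residue field of a prime
$\gp$, and $C((z))=C[[z]][1/z]$ for a ring $C$.

\section{Homogeneous spaces of maximal rank}

Let $G$ be a reductive group scheme over a scheme $S$.

\begin{definition}
A \emph{$G$-space of maximal rank} is a smooth separated $S$-scheme $X$, homogeneous under $G$,
whose geometric stabilizers are connected and contain a maximal torus. It is \emph{toral} if these
stabilizers are maximal tori.
\end{definition}

The stabilizers need not be smooth. The smoothness of $X$ is automatic under the hypotheses of
\cite[Th.~3.7]{GL}, as shown at the start of the proof of that theorem.

\subsection{Toral spaces}\label{subsec_toral}
An \emph{oriented root datum} for $G$ is a pair $(\Psi,v)$, where $\Psi$ is a twisted root datum admissible
for $G$ and $v$ is an orientation \cite[\S3.2]{GL}. Let $T_\Psi$ be the torus of $\Psi$. The functor
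$\gE(G,\Psi,v)$ parametrizes the embeddings $f$ of $T_\Psi$ in $G$ which identify
$\Psi$ with the root datum of $(G,f(T_\Psi))$ and induce $v$. It is a toral $G$-space, and the stabilizer
of $f$ is $f(T_\Psi)$. We use the following facts \cite[Lemma 3.5, Th.~3.7]{GL}.

\begin{itemize}
\item[(T1)] Every toral $G$-space is isomorphic to some $\gE(G,\Psi,v)$. Any two toral $G$-spaces are
locally isomorphic.
\item[(T2)] The $G$-isomorphisms $\gE(G,\Psi,v)\to\gE(G,\Psi',v')$ correspond bijectively, by composition,
to the isomorphisms $\Psi\to\Psi'$ compatible with the orientations. In particular the automorphism
group scheme of $\gE(G,\Psi,v)$ is the Weyl group of $\Psi$.
\end{itemize}

\subsection{Fixed points}

\begin{lemma}\label{lem_fixed}
Let $X$ be a $G$-space of maximal rank and $T$ a maximal torus of $G$. The fixed scheme $X^T$ is finite
\'etale over $S$. The Weyl group acts transitively on each of its geometric fibers, with stabilizers
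generated by reflections.
\end{lemma}

\begin{proof}
Suppose first that $S=\Spec k$ with $k$ algebraically closed. Maximal tori are conjugate, so there
is $x\in X^T(k)$. Its reduced stabilizer $H$ is smooth and connected, and contains $T$.
If $gx$ is fixed by $T$, then $g^{-1}Tg$ is a maximal torus of $H$, whence $g\in N_G(T)(k)H(k)$.
Thus the Weyl group is transitive on $X^T(k)$. The stabilizer of $x$ in it is $N_H(T)/T$. This is the
Weyl group of the reductive quotient of $H$, so it is generated by reflections.

In general, $X^T$ is a closed subscheme of $X$ which is smooth over $S$ \cite[Prop.~A.8.10]{CGP}.
Its fibers are finite and nonempty, so it is \'etale, separated and surjective. \'Etale locally it
has a section, and the orbit map of this section is a surjection from the finite $S$-scheme $N_G(T)/T$ onto
$X^T$. Hence $X^T$ is proper, and therefore finite.
\end{proof}

For a section $x$ of $X^T$, let $\Phi_x$ be the subscheme of those roots $\alpha$ of $(G,T)$
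whose reflection $s_\alpha$ fixes $x$. It is open and closed in the scheme of roots. By the lemma,
each geometric fiber of $\Phi_x$ is a root system whose Weyl group is the stabilizer of $x$ in the Weyl group of $G$.

\subsection{The classification}
Let $(\Psi,v)$ be an oriented root datum for $G$. A \emph{marking} is an open and closed subscheme $\cP$ of the
scheme of roots of $\Psi$ with the following property. For every $S$-scheme $S'$ and every
$f\in\gE(G,\Psi,v)(S')$, the transport of $\cP$ by $f$ is a system of positive roots of a reductive
subgroup scheme $H_f\subset G_{S'}$ containing $f(T_\Psi)$.
The group $H_f$ is determined by its roots \cite[XXII.5.4.1]{SGA3}.
For example, a positive system in a closed symmetric set of roots is a marking
\cite[XXII.5.4.7, 5.10.1]{SGA3}.

\begin{theorem}\label{thm_class}
(1) To each $G$-space $X$ of maximal rank is attached an oriented root datum $(\Psi,v)$, well defined up to
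isomorphism, together with a $G$-morphism $\pi:\gE(G,\Psi,v)\to X$.

(2) Isomorphism classes of $G$-spaces of maximal rank with reductive geometric stabilizers correspond bijectively
to isomorphism classes of marked oriented root data $(\Psi,v,\cP)$. Under this bijection the stabilizer of $\pi(f)$
is $H_f$, and the toral spaces are those with $\cP=\emptyset$.
\end{theorem}

\begin{proof}
(1) Let $\widetilde X$ be the functor of triples $(T,x,\cP_x)$, where $T$ is a maximal torus of $G$, $x$ is a
section of $X^T$, and $\cP_x$ is a positive system in $\Phi_x$. Apply Lemma \ref{lem_fixed} to the
universal torus over the scheme $\mathcal T_G$ of maximal tori. It shows that $\widetilde X$ is finite \'etale over
$\mathcal T_G$. It also shows that the Weyl group acts simply transitively on the geometric fibers of
$\widetilde X\to\mathcal T_G$, since the Weyl group of a root system acts simply transitively on its positive systems.

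\'Etale locally on $S$ there is a section $(T,x,\cP_x)$. Its orbit map $G/T\to\widetilde X$ is a morphism of finite \'etale
covers of $\mathcal T_G=G/N_G(T)$ which is bijective on geometric fibers, so it is an isomorphism.
Thus $\widetilde X$ is toral. By (T1) and (T2) we have $\widetilde X\cong\gE(G,\Psi,v)$ for a pair $(\Psi,v)$ which is
unique up to isomorphism. We take $\pi(T,x,\cP_x)=x$.

(2) Suppose that the geometric stabilizers are reductive. Let $f\in\gE(G,\Psi,v)(S')$ correspond to $(T,x,\cP_x)$, so that
$T=f(T_\Psi)$. The orbit map of $x$ is flat by the fiberwise criterion, so the stabilizer $H$ of $x$ is a
reductive group scheme. Its roots form $\Phi_x$, because the reflections in the Weyl group of $H$ are exactly its root reflections.
Transport $\cP_x$ to $\Psi_{S'}$ by $f$. The result does not change when $f$ is replaced by $gf$, so it descends to $S$.
We obtain a marking $\cP$ with $H_f=H$. Moreover $X$ is the quotient sheaf of $\gE(G,\Psi,v)$ by the relation
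\begin{equation}\label{eq_rel}
f\sim hf\qquad (h\in H_f).
\end{equation}
So the triple $(\Psi,v,\cP)$ determines $X$. By (T2), $X$ determines the triple up to isomorphism.

Conversely, let $(\Psi,v,\cP)$ be given. Since $H_{gf}=gH_fg^{-1}$, the relation \eqref{eq_rel} is a $G$-invariant
equivalence relation, and the quotient $X$ is locally $G/H_f$. This is a smooth affine scheme
\cite[Th.~9.4.1, Cor.~9.7.7]{A}, so by descent $X$ is a $G$-space of maximal rank with reductive stabilizers.
The map $f\mapsto(f(T_\Psi),[f],\cP)$ is a $G$-morphism $\gE(G,\Psi,v)\to\widetilde X$ which preserves
stabilizers. It is therefore an isomorphism, and the triple attached to $X$ is $(\Psi,v,\cP)$.
\end{proof}

\section{Steinberg's cross section and formal loops}\label{sec_loops}

In this section $\Phi$ is an irreducible reduced root system of rank $r$, \emph{not of type $A_{2n}$}.
Let $\bG$ be the pinned simply connected Chevalley $\ZZ$-group of type $\Phi$. Let $\bT$ be its maximal torus,
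$\bZ$ its center, $\bT_\ad=\bT/\bZ$, and $\mathbf U^\pm$ the unipotent radicals of the two standard Borel subgroups.
In $\bT$ and $\bT_\ad$, the regular locus is defined by the invertibility of all $\alpha-1$, $\alpha\in\Phi$.

Let $\Omega$ be the automorphism group of the Dynkin diagram, and put $\Gamma=W\rtimes\Omega=\Aut(\Phi)$.
No two simple roots in the same $\Omega$-orbit are adjacent. The group $\Gamma$ acts on $\bT$ and $\bT_\ad$ in the natural way,
and on $\bG$ and $\mathbf U^\pm$ through $\Omega$. It acts on $\bG/\bT$ by
\[
w\cdot g\bT=gn_w^{-1}\bT,\qquad \omega\cdot g\bT=\omega(g)\bT\qquad(w\in W,\ \omega\in\Omega),
\]
where $n_w$ represents $w$. The action map $\bG\times\bG/\bT\to\bG/\bT$ is $\Gamma$-equivariant.

\subsection{An equivariant map}\label{subsec_map}
Let $\bQ=\prod_{a\in\Gamma}\bT_\ad$, on which $\Gamma$ acts by $(b\cdot u)_a=u_{b^{-1}a}$. The homomorphism
\[
\nu:\bQ\to\bT_\ad,\qquad \nu(u)=\prod_{a\in\Gamma}a(u_a),
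\]
is equivariant and surjective. Put $\bQ^\reg=\nu^{-1}(\bT_\ad^\reg)$.

The simple roots identify $\bQ$ with the open subset of $\bV=\prod_{a\in\Gamma}\AA^r$ where the product $\Pi$ of all
coordinates is invertible. For $j$ large, $\delta=\Pi^j\prod_{\alpha\in\Phi}(\alpha\circ\nu-1)$ is a
$\Gamma$-invariant polynomial on $\bV$ divisible by $\Pi$. It is nonzero on every fiber of $\bV\to\Spec\ZZ$, and
$\bQ^\reg$ is the locus where it is invertible.

\begin{proposition}\label{prop_map}
There is a $\Gamma$-equivariant morphism $\tau:\bQ^\reg\to\bG/\bT$.
\end{proposition}

\begin{proof}
Number the simple roots so that each $\Omega$-orbit is an interval. Let $x_i$ be the simple root homomorphisms and $n_i$
the representatives of the simple reflections given by the pinning. Put
\[
\epsilon(c)=x_1(c_1)n_1\cdots x_r(c_r)n_r\qquad(c\in\AA^r).
\]
Factors in the same $\Omega$-orbit commute, so $\epsilon$ is $\Omega$-equivariant. Let $\chi:\bG\to\AA^r$ be given by the traces
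of the fundamental Weyl modules. It is $\Omega$-equivariant too. Over an algebraically closed field these
traces freely generate the algebra of class functions, and we have two facts.

\smallskip
(a) For $d\in\bT$, the map $c\mapsto\chi(d\,\epsilon(c))$ is an automorphism of $\AA^r$. This is \cite[Th.~7.9]{S1}, applied
to the representatives $dn_1,n_2,\dots,n_r$.

(b) For $t\in\bT^\reg$, the map $g\bT\mapsto gtg^{-1}$ is an isomorphism from $\bG/\bT$ onto the scheme $\chi^{-1}(\chi(t))$.
Indeed the centralizer of $t$ is smooth with identity component $\bT$, and it is connected \cite[Th.~8.1]{S2}.
The fiber is the class of $t$, and it is smooth \cite[Th.~6.11, Th.~8.1]{S1}.

\smallskip
By the fiberwise criterion for isomorphisms \cite[17.9.5]{EGA4}, (a) and (b) remain true for points with values in any ring.
For $(t,d)\in\bT^\reg\times\bT$, let $\Lambda(t,d)$ be the unique element of the form $d\,\epsilon(c)$ with
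$\chi(\Lambda(t,d))=\chi(t)$. Let $\tau_0(t,d)$ be the unique point $g\bT$ with $gtg^{-1}=\Lambda(t,d)$.
For $w\in W$, $\omega\in\Omega$ and $\zeta\in\bZ$, uniqueness gives
\[
\Lambda(wt,d)=\Lambda(t,d),\quad \Lambda(\omega t,\omega d)=\omega\Lambda(t,d),\quad
\Lambda(\zeta t,\zeta d)=\zeta\Lambda(t,d).
\]
The last identity holds because $\bZ$ acts by scalars on each Weyl module.
Let $\Gamma$ act on the second factor of $\bT\times\bT$ through $\Omega$.
Then $\tau_0$ is $\Gamma$-equivariant and invariant under the diagonal copy of $\bZ$.

Put $\bT_+=(\bT\times\bT)/\bZ$. The first projection $\bT_+\to\bT_\ad$ is equivariant, and $\tau_0$ descends to the inverse image of
$\bT_\ad^\reg$. The kernel of this projection is the split torus $\bT$, so there is a homomorphic section $\iota:\bT_\ad\to\bT_+$.
Then $\nu_+(u)=\prod_a a(\iota(u_a))$ is an equivariant lift of $\nu$ to $\bT_+$. We take $\tau=\tau_0\circ\nu_+$.
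\end{proof}

Given a $\Gamma$-torsor $P$ over a ring, we denote by $G$, $U^\pm$, $T_\ad$, $V$, $Q^\reg$ the twists by $P$ of the corresponding
boldface objects, and by $X$ the twist of $\bG/\bT$. Then $G$ is quasi-split, $X$ is an affine toral $G$-space, and $V$ is a vector bundle.
We get a function $\delta$ on $V$ and a morphism $\tau:Q^\reg\to X$. All these constructions commute with base change.

\subsection{Loops over a henselian base}
Let $\cO$ be a henselian discrete valuation ring whose residue field $k$ is finite, of characteristic $p$ and
cardinality $q$. Let $P$ be a $\Gamma$-torsor over $\cO$. It is described by an element $\gamma\in\Gamma$, of order $n$ say.
Let $\cO'/\cO$ be the unramified extension of degree $n$, with residue field $k'$ and Frobenius $\sigma$. For an
$\cO$-algebra $C$, the $C$-points of a twisted object are the $C\otimes_\cO\cO'$-points of the untwisted one
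which are fixed by $F=\gamma\sigma$. We put $D=\cO((z))$ and $D'=\cO'((z))=D\otimes_\cO\cO'$.

\begin{lemma}\label{lem_loop}
We have $Q^\reg(D)\neq\emptyset$.
\end{lemma}

\begin{proof}
Write $N(u)=\prod_{j=0}^{n-1}F^j(u)$. It suffices to find $u\in\bT_\ad(D')$ such that $\alpha(N(u))-1$ is a unit of $D'$ for every
root $\alpha$. Indeed, let $\tilde u\in\bQ(D')$ have coordinate $u$ at $a=1$ and trivial coordinates elsewhere. Then
$N(\tilde u)$ is fixed by $F$, and $\nu(N(\tilde u))=N(u)$.

\smallskip\noindent\textbf{Case 1: $\gamma=1$.} Take $u=\rho^\vee(z)$, where $\rho^\vee$ is the sum of the fundamental coweights.
Then $\alpha(u)-1=z^{\mathrm{ht}(\alpha)}-1$ is a unit.

\smallskip\noindent\textbf{Case 2: $\gamma\neq1$.} The order of $T_\ad(k)$ is $\prod|q\zeta-1|$, where $\zeta$ runs over the eigenvalues
of $\gamma$. Each factor is at least $1$, and exceeds $1$ when $\zeta\neq1$. So $T_\ad(k)\neq1$.
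The norm $\bT_\ad(k')\to T_\ad(k)$ is onto, by Lang's theorem and because a finite module has Herbrand quotient $1$.
Lifting roots of unity, we find $u_1\in\bT_\ad(\cO')$ such that $t_1=N(u_1)$ has finite order $m>1$ prime to $p$. Put
\[
\Phi_1=\{\alpha\in\Phi\mid\alpha(t_1)=1\}.
\]
This is a proper subsystem of $\Phi$, and it is $\gamma$-stable since $F(t_1)=t_1$. For $\alpha\notin\Phi_1$, the element $\alpha(t_1)-1$ is a unit of $\cO'$.

\begin{claim}
There are cocharacters $\mu_1,\dots,\mu_l$ of $\bT_\ad$ such that, for each $\alpha\in\Phi_1$, the integers
$\langle\alpha,\mu_i\rangle$ are not all zero, and those which are nonzero are prime to $p$.
\end{claim}

We use Kac coordinates (see \cite[\S2]{Re}). Write $t_1=\lambda(\zeta)$, with $\lambda$ a cocharacter and $\zeta$ a primitive $m$-th root of unity.
After changing the basis of $\Phi$ and changing $\lambda$ modulo $m$, we may assume that $\lambda/m$ lies in the closed fundamental alcove.
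Let $\alpha_0$ be the lowest root, and let $\sum_{i=0}^r m_i\alpha_i=0$ be the relation with $m_0=1$. Put
$s_0=m+\langle\alpha_0,\lambda\rangle$ and $s_i=\langle\alpha_i,\lambda\rangle$ for $i\geq1$. Then $\sum m_is_i=m$, and
the $\alpha_i$ with $s_i=0$ form a basis of $\Phi_1$. This has two consequences.

First, $\ZZ\Phi/\ZZ\Phi_1$ is generated by the $\alpha_i$ with $s_i\neq0$, subject to the single relation $\sum m_i\alpha_i=0$.
Its torsion subgroup has order $\gcd\{m_i\mid s_i\neq0\}$, which divides $m$. Hence, for any homomorphism $\mu:\ZZ\Phi_1\to\ZZ$,
the multiple $m\mu$ extends to $\ZZ\Phi$, that is, to a cocharacter of $\bT_\ad$.

Second, $\Phi_1$ has no component of type $G_2$, $F_4$ or $E_8$. Indeed such a diagram occurs in an extended Dynkin diagram
only as the complement of $\alpha_0$ in the extended diagram of the same type, and this would give $\Phi_1=\Phi$.
So every component $\Phi'$ of $\Phi_1$ has a minuscule coweight, that is, a nonzero homomorphism $\ZZ\Phi'\to\ZZ$ with
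values in $\{0,\pm1\}$ on $\Phi'$. Its conjugates under the Weyl group of $\Phi'$ span the dual of $\mathbb Q\Phi'$.
Extend all these conjugates by zero on the other components, multiply them by $m$, and extend them to $\ZZ\Phi$. This proves the Claim.

\smallskip
Let $c\in\cO'$ lift a generator of a normal basis of $k'/k$. We take $u=u_1\prod_{i=1}^l\mu_i(1+cz^i)$, so that
\[
\alpha(N(u))=\alpha(t_1)\prod_{i=1}^l\ \prod_{j=0}^{n-1}\bigl(1+\sigma^j(c)z^i\bigr)^{\langle\alpha,\gamma^j\mu_i\rangle}.
\]
If $\alpha\notin\Phi_1$, then $\alpha(N(u))-1$ is a power series whose constant term is a unit.
If $\alpha\in\Phi_1$, let $i$ be the least index for which some $\langle\alpha,\gamma^j\mu_i\rangle$ is nonzero. Then
\[
\alpha(N(u))-1\equiv z^i\sum_{j=0}^{n-1}\langle\alpha,\gamma^j\mu_i\rangle\,\sigma^j(c)\pmod{z^{i+1}}.
\]
Since $\Phi_1$ is $\gamma$-stable, the nonzero coefficients $\langle\alpha,\gamma^j\mu_i\rangle$ are prime to $p$.
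The residues of the $\sigma^j(c)$ are linearly independent over $k$, so the sum is a unit of $\cO'$.
In both cases $\alpha(N(u))-1$ is a unit of $D'$.
\end{proof}

The next proof follows the classical argument for Chevalley groups over euclidean rings \cite[\S8]{S3}.

\begin{lemma}\label{lem_gen}
The ring $D$ is euclidean, and $G(D)$ is generated by $U^+(D)$ and $U^-(D)$.
\end{lemma}

\begin{proof}
Define the size of a nonzero Laurent series as the valuation of its lowest nonzero coefficient. If the size of $f_1$ is at least
that of $f_2$, we can cancel the lowest term of $f_1$ by a monomial multiple of $f_2$. On repeating this, either we reach a remainder
which is zero or of smaller size than $f_2$, or the process converges $z$-adically and $f_2$ divides $f_1$. So $D$ is euclidean.
The same holds for finite unramified extensions of $\cO$.

Let $\cE\subset G(D)$ be the subgroup generated by $U^\pm(D)$, let $L$ be the fraction field of $D$, and let $B=T_BU^+$ be the standard Borel
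subgroup of $G$, with its standard torus $T_B$. Each Frobenius orbit $i$ of simple roots gives a parabolic subgroup $P_i\supset B$.
As the roots in $i$ are pairwise nonadjacent, the derived group of its standard Levi subgroup is $G_i=R_{\cO_i/\cO}(\SL_2)$, and
$P_i/B=R_{\cO_i/\cO}(\mathbb P^1)$. Here $\cO_i/\cO$ is unramified of degree $|i|$.
Since $\cO_i((z))$ is euclidean, $G_i(D)$ is contained in $\cE$ and acts transitively on $(P_i/B)(L)$.
Hence $P_i(L)=G_i(D)B(L)$, and
\[
\cE B(L)P_i(L)=\cE P_i(L)=\cE B(L).
\]
The groups $P_i(L)$ generate $G(L)$ by the Bruhat decomposition. Therefore $G(L)=\cE B(L)$, and so $G(D)=\cE B(D)$.
Finally $T_B=\prod_i(T_B\cap G_i)$, because $G$ is simply connected. Thus $B(D)\subset\cE$.
\end{proof}

\begin{proposition}\label{prop_local}
There are $v\in Q^\reg(D)$ and a finite product $g$ of elements of $U^\pm(D)$ such that $g\cdot\tau(v)\in X(\cO)$.
\end{proposition}

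\begin{proof}
By Lang's theorem and Hensel's lemma there is $x_0\in X(\cO)$. Its stabilizer $T_0$ is a torus split by $\cO'$;
let $M$ be its cocharacter lattice over $\cO'$. Choose $v_0\in Q^\reg(D)$ by Lemma \ref{lem_loop}.
The transporter from $x_0$ to $\tau(v_0)$ is a $T_0$-torsor over $D$. It is trivial over the principal ideal domain $D'$.
Since $D'^\times=\cO'[[z]]^\times\times z^\ZZ$, its class lies in
\[
H^1\bigl(\langle\sigma\rangle,T_0(D')\bigr)=H^1\bigl(\langle\sigma\rangle,T_0(\cO'[[z]])\bigr)\oplus H^1\bigl(\langle\sigma\rangle,M\bigr).
\]
The first summand vanishes by Lang's theorem, as $\cO[[z]]$ is a henselian local ring with residue field $k$.
The substitution $z\mapsto z^n$ multiplies the second summand by $n$, and so kills it.
Thus, for $v=v_0(z^n)$, there is $g\in G(D)$ with $g\cdot\tau(v)=x_0$. We conclude by Lemma \ref{lem_gen}.
\end{proof}

\section{The case of an LG ring}

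\subsection{LG rings}
A ring $R$ is \emph{LG} if every polynomial in $R[x_1,\dots,x_n]$ which takes a nonzero value on each residue field $R/\gm$,
$\gm$ maximal, takes a unit value on $R$. Semilocal rings are LG. Finite algebras over an LG ring are LG, and finite projective modules of
constant rank over an LG ring are free \cite[Cor.~2.3, Th.~2.10]{EG}. We use three results of Gille and Neher \cite[\S2, \S5]{GN}, valid over any LG ring.
\begin{itemize}
\item Every reductive group scheme has a maximal torus.
\item A reductive group scheme is quasi-split if and only if it has a Borel subgroup.
\item Regular hermitian forms over a quadratic \'etale algebra satisfy Witt cancellation.
\end{itemize}

\subsection{A specialization principle}
Let $R_0$ be a finitely generated $\ZZ$-algebra. We first need the local structure theorem for \'etale morphisms at several points simultaneously.

\begin{lemma}\label{lem_etale}
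Let $\Sigma$ be a nonempty finite set of maximal ideals of $R_0$. Let $B$ be an \'etale $R_0$-algebra having a
$\kappa(\gm)$-point for each $\gm\in\Sigma$. Then there are $f,g\in R_0[t]$, with $f$ monic, and an $R_0$-homomorphism
$B\to(R_0[t]/f)[1/g]$, such that $f(1)\in\gm$ and $g(1)\notin\gm$ for all $\gm\in\Sigma$.
\end{lemma}

\begin{proof}
Put $I=\bigcap_{\gm\in\Sigma}\gm$. By Zariski's main theorem, $\Spec B$ is open in $\Spec\overline B$ for some finite $R_0$-algebra $\overline B$.
The given points $b_\gm$ yield a decomposition $\overline B/I\overline B=R_0/I\times C$. Let $\theta\in\overline B$ lift $(1,0)$.
The module $\overline B$ is generated by $\theta$ and by finitely many elements $e_1,\dots,e_j$ of the kernel of $\overline B\to R_0/I$.
On these generators, multiplication by $\theta$ is given by a matrix congruent to $\mathrm{diag}(1,0,\dots,0)$ modulo $I$.
Its characteristic polynomial $f$ satisfies $f(\theta)=0$ and $f\equiv(t-1)t^j \bmod I$.

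Consider the finite morphism $\Spec\overline B\to Z=\Spec(R_0[t]/f)$ and the points $z_\gm=(\gm,t-1)$ of $Z$.
The fiber over $z_\gm$ is the single reduced rational point $b_\gm$. By Nakayama's lemma the morphism is a closed immersion
over a neighborhood of $z_\gm$. It is \'etale at $b_\gm$, since $Z$ is \'etale over $R_0$ at $z_\gm$.
Hence there is an open subset of $Z$, containing all the $z_\gm$, over which the morphism is an isomorphism and whose
inverse image lies in $\Spec B$. By prime avoidance we may take this subset to be principal, defined by some $g$.
\end{proof}

Let $\delta\in R_0[x_1,\dots,x_M]$ be a polynomial which is nonzero over every $\kappa(\gp)$. Let $\AA^M_\delta\subset\AA^M_{R_0}$ be the
locus where it is invertible, and put
\[
\Sigma(\delta)=\{\gp\in\Spec R_0\mid\AA^M_\delta(\kappa(\gp))=\emptyset\}.
\]
For $\gp\in\Sigma(\delta)$ the field $\kappa(\gp)$ has at most $\deg\delta$ elements. As $R_0$ is finitely generated,
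$\Sigma(\delta)$ is a finite set of maximal ideals. We write $R_\gm^h$ for the henselization of $R_0$ at $\gm$.

\begin{proposition}\label{prop_special}
Let $X$ be an affine $R_0$-scheme of finite type and $\phi:\AA^M_\delta\to X$ an $R_0$-morphism. Assume that for each
$\gm\in\Sigma(\delta)$ there is $w\in R^h_\gm((z))^M$ with
\[
\delta(w)\in R^h_\gm[[z]]^\times\qquad\text{and}\qquad\phi(w)\in X\bigl(R^h_\gm[[z]]\bigr).
\]
Then $X(R)\neq\emptyset$ for every $R_0$-algebra $R$ which is an LG ring.
\end{proposition}

\begin{proof}
If $\Sigma=\Sigma(\delta)$ is empty, then $\AA^M_\delta(R)\neq\emptyset$ by the LG property. So assume $\Sigma\neq\emptyset$.
Embed $X$ as a closed subscheme of an affine space, and write the coordinates of $\phi$ as $F_i/\delta^e$, with $F_i$ polynomials.
Let $d$ bound the degrees of $\delta$ and of the $F_i$. Expanding monomials gives the following estimate.

\smallskip
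$(*)$ Let $y$ be a nonzerodivisor of an $R_0$-algebra $C$, and let $a\geq0$. If $w\in y^{-a}C^M$ and $w'-w\in y^{ad+1}C^M$, then
$\delta(w')-\delta(w)$ and all $F_i(w')-F_i(w)$ belong to $yC$.

\smallskip\noindent\emph{Step 1: spreading out.}
For an $R_0$-algebra $B$, call $w\in B((z))^M$ \emph{good} if $\delta(w)\in B[[z]]^\times$ and $F_i(w)\in B[[z]]$ for all $i$.
By assumption there is a good vector over each $R^h_\gm$. By $(*)$ we may truncate it so that its entries are Laurent polynomials.
Goodness then amounts to finitely many equations among the coefficients and to the invertibility of one element.
So there is a good vector over an \'etale $R_0$-algebra having a $\kappa(\gm)$-point. Taking the product over $\Sigma$, we get
an algebra $B$ as in Lemma \ref{lem_etale} and a good vector $w\in z^{-a}B[z]^M$, for some $a\geq 0$.

\smallskip\noindent\emph{Step 2: the divisor.}
Let $f,g$ be given by Lemma \ref{lem_etale}. With indeterminates $t,t',b,c$, put
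\begin{gather*}
y=t'^{\,\deg f}f(t/t'),\qquad h=t'^{\,1+\deg g}g(t/t'),\\
R_1=R_0[t,t',b,c]\bigl[(by+ch)^{-1}\bigr].
\end{gather*}
The polynomial $y$ is monic in $t$, so it is a nonzerodivisor of $R_1$. We single out two kinds of points of $\Spec R_1$.
\begin{itemize}
\item[(i)] $(t,t',b,c)=(1,0,1,0)$ is an $R_0$-point at which $y=1$.
\item[(ii)] For $\gm\in\Sigma$, $(t,t',b,c)=(1,1,0,1)$ is a $\kappa(\gm)$-point at which $y=0$.
\end{itemize}
In $R_1/y$ the element $h$ is invertible. So $t'$ and $g(t/t')$ are invertible there, and $f(t/t')=0$. This gives an $R_0$-homomorphism
$B\to R_1/y$. As $B$ is \'etale, it lifts to a homomorphism from $B$ to the $y$-adic completion $\widehat R_1$. The element $y$ remains a
nonzerodivisor in $\widehat R_1$, by flatness. Substituting $z=y$, we obtain $w(y)\in y^{-a}\widehat R_1^{\,M}$.
All $F_i(w(y))$ lie in $\widehat R_1$, and $\delta(w(y))$ is a unit of $\widehat R_1$.

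\smallskip\noindent\emph{Step 3: approximation.}
Put $N=ad+1$. Choose $w_1\in y^{-a}R_1^M$ congruent to $w(y)$ modulo $y^N\widehat R_1^{\,M}$. With new indeterminates $\xi=(\xi_1,\dots,\xi_M)$, set
\[
w_2=w_1+y^N\xi .
\]
By $(*)$, the images of $\delta(w_2)$ and of the $F_i(w_2)$ in $\widehat R_1[\xi][1/y]$ lie in $\widehat R_1[\xi]$, and $\delta(w_2)$ is a unit modulo $y$.
Since $R_1/y^j=\widehat R_1/y^j$ for all $j$, the elements $\delta(w_2)$ and $F_i(w_2)$ belong to $R_1[\xi]$, and $\delta(w_2)$ is a unit of $R_1[\xi]/y$.

Put $R_2=R_1[\xi][1/\delta(w_2)]$. The elements $F_i(w_2)/\delta(w_2)^e$ of $R_2$ satisfy the equations of $X$ in $R_2[1/y]$.
They satisfy them in $R_2$, because $y$ is a nonzerodivisor. Thus $X(R_2)\neq\emptyset$.

\smallskip\noindent\emph{Step 4: specialization.}
For every prime $\gp$ of $R_0$, the scheme $\Spec R_2$ has a $\kappa(\gp)$-point. If $\gp\in\Sigma$, take the point (ii) and any value of $\xi$;
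there $y=0$, so $\delta(w_2)\neq0$. If $\gp\notin\Sigma$, take the point (i). Then $w_2=w_1+\xi$ runs through $\kappa(\gp)^M$
as $\xi$ does, and we can choose $\xi$ with $\delta(w_2)\neq0$.

Now $R_2=R_0[t,t',b,c,\xi][1/\Delta]$ for a single polynomial $\Delta$. We have just seen that $\Delta$ takes a nonzero value on every field
which is an $R_0$-algebra. Since $R$ is LG, $\Delta$ takes a unit value on $R$. This gives an $R_0$-homomorphism $R_2\to R$, and hence a point of $X(R)$.
\end{proof}

\subsection{Embeddings in quasi-split groups}

\begin{theorem}\label{thm_LG}
Let $R$ be an LG ring and $G$ a quasi-split reductive $R$-group scheme. Then $\gE(G,\Psi,v)(R)\neq\emptyset$ for every oriented root datum
$(\Psi,v)$ for $G$. Equivalently, every toral $G$-space has an $R$-point.
\end{theorem}

\begin{proof}
The two statements are equivalent by (T1). Writing $R$ as a finite product, we may assume that $G$ has constant type.
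The functor $\gE(G,\Psi,v)$ is unchanged on passing to the simply connected cover of the derived group. It is then a product of Weil restrictions,
along finite \'etale $R$-algebras, of oriented embedding functors for absolutely almost simple groups
\cite[Rem.~3.6, \S4.3]{GL}. These algebras are LG and these groups are quasi-split.
So we may assume that $G$ is simply connected, with irreducible root system $\Phi$. Let $X$ be a toral $G$-space.

\medskip\noindent\textbf{Case 1: $\Phi$ is not of type $A_{2n}$.}
We use the notation of \S\ref{sec_loops}. The group $G$ is the twist of $\bG$ by an $\Omega$-torsor $P_0$ \cite[XXIV.3.11]{SGA3}.
By (T1) and (T2), $X$ is obtained from ${}^{P_0}(\bG/\bT)$ by twisting with a torsor under ${}^{P_0}W$. Such a torsor amounts to a
$\Gamma$-torsor $P$ lifting $P_0$. So $G$ and $X$ are the twists of $\bG$ and $\bG/\bT$ by $P$.
The torsor $P$ is defined over a finitely generated subring $R_0\subset R$. From now on $G,U^\pm,X,V,Q^\reg,\delta,\tau$ denote the objects of
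\S\ref{subsec_map} over $R_0$.

Choose a split linear surjection $\AA^{j}\to V$, and pull back $\delta$ and $\tau$ along it. As $R_0$-schemes, $U^+$ and $U^-$ are isomorphic to vector
bundles \cite[XXVI.2.5]{SGA3}, so they are retracts of affine spaces. Hence there is a morphism $\eta:\AA^{j'}\to G$ such that
$\eta(C^{j'})=U^+(C)U^-(C)$ for every $R_0$-algebra $C$. For $l\geq1$, consider on $\AA^1\times\AA^j\times(\AA^{j'})^l$ the polynomial
\[
\delta_1(x_0,v,u_1,\dots,u_l)=x_0\,\delta(v).
\]
On the locus where $\delta_1$ is invertible we have a morphism to $X$,
\[
\phi(x_0,v,u_1,\dots,u_l)=\eta(u_1)\cdots\eta(u_l)\cdot\tau(v).
\]
The polynomial $\delta_1$ is nonzero on every fiber, and the finite set $\Sigma(\delta_1)$ does not depend on $l$.

Let $\gm\in\Sigma(\delta_1)$, with residue characteristic $p$. Let $\cO$ be the finite unramified extension of the henselization of $\ZZ_{(p)}$
with residue field $\kappa(\gm)$. There is a local homomorphism $\cO\to R^h_\gm$ inducing the identity on residue fields.
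Both rings are henselian, so the restriction of $P$ to $R^h_\gm$ comes from a $\Gamma$-torsor over $\cO$.
Apply Proposition \ref{prop_local} to this torsor. It provides $v$ and $g$ with $g\cdot\tau(v)$ constant. Moreover $\delta(v)$, being a unit of $\cO((z))$,
lies in $z^i\cO[[z]]^\times$ for some integer $i$.

Extend scalars to $R^h_\gm((z))$ and lift $v$ to $\AA^j$. For $l$ large we can write $g=\eta(u_1)\cdots\eta(u_l)$, and the same $l$ works for all
$\gm\in\Sigma(\delta_1)$. Then $w=(z^{-i},v,u_1,\dots,u_l)$ satisfies
\[
\delta_1(w)\in R^h_\gm[[z]]^\times,\qquad\phi(w)\in X(R^h_\gm).
\]
Proposition \ref{prop_special} now gives $X(R)\neq\emptyset$.

\medskip\noindent\textbf{Case 2: $\Phi$ is of type $A_{2n}$.}
We follow the reduction in \cite[Th.~5.6]{GL}. Put $m=2n+1$. Let $K$ be the quadratic \'etale $R$-algebra given by the outer type of $G$.
Let $h_{2j}$ be the hyperbolic hermitian form of rank $2j$ over $K$, and put $h_m=h_{2n}\perp\langle1\rangle$.
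The groups $\SU(h_m)$ and $\SU(h_{m+1})$ are quasi-split and simply connected, and $G\cong\SU(h_m)$ by \cite[XXIV.3.11]{SGA3}.

Let $(L,h)$ be a regular hermitian space of rank $j$ over $K$, and $E$ an \'etale $R$-algebra of degree $j$. Let $Y(E,h)$ be the scheme of
algebra homomorphisms $E\to\End_K(L)$ which have self-adjoint values and make $L$ an invertible $E\otimes_RK$-module.
When $E$, $K$ and $L$ are split, it is the scheme of ordered decompositions of $R^j$ into lines, that is, the quotient of $\SL_j$ by its diagonal torus.
By descent, $Y(E,h)$ is a toral $\SU(h)$-space, and the automorphism group scheme of $Y(R^j,h)$ is the constant group $S_j$.
It follows from (T1) that $X\cong Y(E,h_m)$ for some $E$ of degree $m$.

The group $\SU(h_{m+1})$ has type $A_{2n+1}$. By Case 1, $Y(E\times R,h_{m+1})$ has an $R$-point. The two idempotents of $E\times R$ give a decomposition
$h_{m+1}\cong h'\perp h''$, with $Y(E,h')(R)\neq\emptyset$ and $h''$ of rank one. Invertible $K$-modules are free, so
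$h''\cong\langle a\rangle$ with $a\in R^\times$.
The plane $\langle-a,a\rangle$ has a unimodular isotropic vector, and the trace $K\to R$ is onto, so this plane is hyperbolic. Hence
\[
h'\perp\langle a\rangle\cong h_{m+1}\cong h_{2n}\perp\langle-a\rangle\perp\langle a\rangle .
\]
Witt cancellation yields $h'\cong h_{2n}\perp\langle-a\rangle\cong-a\,h_m$.
Scaling a form does not change its self-adjoint operators. Thus $X\cong Y(E,h')$ has an $R$-point.
\end{proof}

Applied to $Y(E,h_{2n})$, the theorem answers the opening question in the affirmative.

\begin{corollary}\label{cor_main}
Let $R$ be an LG ring, $G$ a quasi-split reductive $R$-group scheme and $X$ a $G$-space of maximal rank. Then $X\cong G/H$ for a closed
subgroup scheme $H$ containing a maximal $R$-torus of $G$. If the geometric stabilizers are reductive, then $H$ can be chosen quasi-split.
\end{corollary}

\begin{proof}
Let $\pi:\gE(G,\Psi,v)\to X$ be as in Theorem \ref{thm_class}. By Theorem \ref{thm_LG} there is $f\in\gE(G,\Psi,v)(R)$.
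Let $H$ be the stabilizer of $\pi(f)$. Then $X\cong G/H$ and $f(T_\Psi)\subset H$. In the reductive case $H=H_f$, and the positive system $\cP$
defines a Borel subgroup of $H$.
\end{proof}

\begin{corollary}
Let $G$ be a quasi-split reductive group scheme over an arbitrary scheme $S$, and let $X$ be a $G$-space of maximal rank.
Every finite subset of an affine open subscheme of $S$ has a Zariski neighborhood over which $X$ has a section.
\end{corollary}

\begin{proof}
Apply Corollary \ref{cor_main} to the semilocal ring of the subset, and spread out the section.
\end{proof}

\begin{remarks}\label{rem_sharp}
(a) The scheme of Killing couples of $G$ is a toral $G$-space. So a reductive group scheme over an LG ring is quasi-split
\emph{if and only if} all its spaces of maximal rank have a point.

(b) The stabilizers must be connected. Let $G=\mathrm{Sp}_4$ over $\RR$, with split maximal torus $T$. Its Weyl group $W$ is dihedral of order $8$.
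Let $C$ be the center of $W$, and $H\subset N_G(T)$ its inverse image. Let $P$ be the $W/C$-torsor obtained by sending complex conjugation to the class of an
element of order $4$. It does not lift to a $W$-torsor. A real point of the twist of $G/H$ by $P$ would identify $P$ with a fiber of $G/H\to G/N_G(T)$,
and every such fiber lifts. So this twist has no real point.

(c) Some hypothesis on the ring is needed, even for $\SL_2$. Let $R'=\RR[x_1,x_2,x_3]/(x_1^2+x_2^2+x_3^2-1)$, which is factorial.
It is a quadratic \'etale algebra over its even part $R$. The structures of invertible $R'$-module on $R^2$ form a toral $\SL_2$-space.
An $R$-point would make $R'$ free over $R$. Taking determinants, the odd part of $R'$ would be free, so $R'$ would contain an odd unit.
This is impossible, since the sphere is connected.
\end{remarks}

\subsection{An application to torsors}
Over a field, the first assertion below is the theorem of \cite{Gi,Rg}. Over a perfect field, the second goes back to Steinberg \cite[Th.~11.1]{S1}.

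\begin{corollary}\label{cor_torsor}
Let $G$ be a quasi-split reductive group scheme over an LG ring $R$.

(1) Let $T$ be a maximal torus of $G$. Every torsor under $N_G(T)/T$ is a fiber of $G/T\to G/N_G(T)$ over an $R$-point.

(2) Every $G$-torsor over $R$ admits a reduction to a maximal $R$-torus of $G$.
\end{corollary}

\begin{proof}
(1) The twist of $G/T$ by such a torsor $P$ is a toral $G$-space. By Theorem \ref{thm_LG} it has an $R$-point. This is an equivariant map
$P\to G/T$, and it identifies $P$ with a fiber.

(2) Let $E$ be a right $G$-torsor. The reductive group scheme $\Aut_G(E)$ has a maximal torus $T^\sharp$. The quotient $T^\sharp\backslash E$ is
a toral $G$-space, so it has an $R$-point $x$. The stabilizer $T$ of $x$ is a maximal torus of $G$. The fiber of $E\to T^\sharp\backslash E$ over $x$ is a
$T$-torsor contained in $E$, and it is the required reduction.
\end{proof}

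\end{document}
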